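\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ts}{\tilde{\sigma}}

\begin{document}

\title{A short proof of the limit theorems for the front of the Fredrickson-Andersen one spin facilitated model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Fredrickson-Andersen one spin facilitated model (FA-1f) on $\Z$, a site with an empty neighbor is resampled at rate one and becomes empty with probability $q$. When the left half-line is initially occupied, the leftmost empty site is called the front. For $q$ above a threshold $\bar q\approx0.767$, Blondel, Deshayes and Toninelli proved that the process seen from the front converges to a unique invariant measure, and that the front obeys a law of large numbers and a central limit theorem. We give a short, self-contained proof of these results. It covers all $q>2/3$, gives an exponential rate of convergence, and shows that the limiting variance is positive.
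\end{abstract}

\section{Introduction}

Kinetically constrained models are spin dynamics designed to mimic the slow relaxation of glassy materials (see \cite{HT} for an account). One of the simplest is FA-1f \cite{FA}. Sites are empty ($0$) or occupied ($1$), and a site is resampled only while it has an empty neighbor. The Bernoulli product measure is reversible, but the dynamics is not attractive and the fully occupied configuration is frozen, so the usual tools say little about the process out of equilibrium. Convergence to equilibrium was obtained in \cite{BCMRT} for $q>1/2$ and initial laws with enough zeros, and in \cite{MV} from a single zero when $q$ is close to one. The survey \cite{MST} discusses the open problems.

This note is about the front, that is, the leftmost zero of FA-1f on $\Z$. Blondel, Deshayes and Toninelli \cite{BDT} proved ergodicity of the process seen from the front, a law of large numbers and a central limit theorem, for $q$ above a threshold $\bar q$ defined through the contact process. They produce zeros behind the front by comparison with that process, and deduce relaxation far from the front using \cite{BCMRT}. They then match two configurations near the front by repeated maximal couplings, and prove a central limit theorem for non-stationary mixing sequences by Stein's method. Ertul \cite{Ertul} adapted this scheme to the half-line in order to establish cutoff. We know of no other proof. Here we obtain the same results, in a stronger form and without any of these four steps (Theorems~\ref{thm:inv} and~\ref{thm:limit}).

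The corresponding theorems for the East model were proved in \cite{Blondel,GLM}. They use the distinguished zero of Aldous and Diaconis \cite{AD}, a zero which leaves exact equilibrium behind it as it moves. As observed in \cite{BDT}, that construction depends on the orientation of the East constraint. Our main point is that a variant works for FA-1f, provided one uses two such zeros and allows them to retreat. Three other ideas are borrowed. Restarting an auxiliary process at the front until it survives is taken from \cite[Lemma~4.1]{BDT}. That survival of a process started at the edge frees the edge from its past is the principle of Kuczek's argument for oriented percolation \cite{Kuczek}. The martingale approximation in the last section is that of Gordin and Lif\v{s}ic \cite{GL}.

The proof goes as follows. In Section~\ref{sec:window} we grow from the front an interval with empty endpoints, which we call the window. Its right endpoint screens everything on its left from the initial configuration (Lemma~\ref{lem:screen}). Its interior is exactly at equilibrium, so a threatened endpoint finds a replacement at a geometric distance. This makes the window an explicit Markov chain (Lemma~\ref{lem:chain}). In Section~\ref{sec:coupling} we check that its width has a positive drift when $q>2/3$, and obtain one coupling of all initial configurations. Both theorems are read off from this coupling in Sections~\ref{sec:inv} and~\ref{sec:limit}.

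\section{Model and main results}

\subsection{The FA-1f process}

Let $q\in(0,1]$ and $p=1-q$. FA-1f is the Markov process $(\sigma_t)_{t\ge0}$ on $\{0,1\}^\Z$ whose generator acts on local functions by
\[
\mathcal Lf(\sigma)=\sum_{x\in\Z}\big(1-\sigma(x-1)\sigma(x+1)\big)\big(q\sigma(x)+p(1-\sigma(x))\big)\big(f(\sigma^x)-f(\sigma)\big),
\]
where $\sigma^x$ is $\sigma$ flipped at $x$. We always start it in the compact set
\[
LO_0=\{\sigma:\ \sigma(0)=0\text{ and }\sigma(x)=1\text{ for all }x<0\},
\]
and write $\P_\sigma$, $\E_\sigma$ for probability and expectation when $\sigma_0=\sigma$. The \emph{front} $X_t$ is the position of the leftmost zero of $\sigma_t$. The \emph{process seen from the front} is $\ts_t=\sigma_t(X_t+\cdot)$. By translation invariance it is a Markov process on $LO_0$. Its law at time $t$ under $\P_\sigma$ is denoted by $\tilde\mu^\sigma_t$.

Intervals of sites are understood as subsets of $\Z$. We write $\|\pi-\pi'\|_I$ for the total variation distance between the marginals on $I$ of two probability measures, and $\mu_I=\mathrm{Ber}(p)^{\otimes I}$. By detailed balance, $\mu_I$ is invariant for FA-1f on a finite interval $I$ with empty boundary condition.

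\subsection{Main results}

All constants below depend only on $q$.

\begin{theorem}\label{thm:inv}
Let $q>2/3$. The process $(\ts_t)$ has exactly one invariant probability measure $\nu$. There are $d^*,c,C>0$ such that, for all $\sigma\in LO_0$ and $t\ge0$,
\begin{equation}\label{eq:inv}
\|\tilde\mu_t^\sigma-\nu\|_{[0,d^*t]}\le Ce^{-ct}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:limit}
Let $q>2/3$ and $v=p\,\nu[\ts(1)=0]-q$. Then $v<0$, and there is $s>0$ such that, under $\P_\sigma$ for every $\sigma\in LO_0$,
\[
\frac{X_t}{t}\xrightarrow[t\to\infty]{}v\quad\text{almost surely},
\qquad
\frac{X_t-vt}{\sqrt t}\xrightarrow[t\to\infty]{d}\mathcal N(0,s^2).
\]
\end{theorem}

\begin{remark}
These statements contain Theorems~2.1 and~2.2 of \cite{BDT}. There the bound in \eqref{eq:inv} is $\exp(-ce^{(\log t)^{1/4}})$ for large $t$, the value $s=0$ is not excluded, and the hypothesis is $q>\bar q=2\lambda_c/(1+2\lambda_c)$. Here $\lambda_c\approx1.65$ is the critical infection rate per neighbor of the contact process on $\Z$. The classical bound $\lambda_c\ge1$ \cite{Harris} gives $\bar q\ge2/3$. (The diameter of the infected set increases by one at rate $2\lambda$ and, when positive, decreases at rate $2$. For $\lambda<1$ the set thus keeps returning to a singleton until it dies.) The contact process plays no further role.
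\end{remark}

\subsection{Graphical construction}\label{sec:graphical}

Give each site a Poisson clock of rate one and each ring a $\mathrm{Ber}(p)$ coin, all independently, and call this collection $\cC$. We speak of \emph{$0$-rings} and \emph{$1$-rings} according to the coin. At a ring at $x$, the site $x$ takes the value of the coin if it has an empty neighbor, and is unchanged otherwise. Almost surely, for each $t$ the sites with no ring in $[0,t]$ cut $\Z$ into finite pieces. Hence $\cC$ defines the process from all initial configurations at once.

The front has only two kinds of jumps. It steps to the left at each $0$-ring at $X_t-1$, and it steps to the right at each $1$-ring at $X_t$ for which $X_t+1$ is empty. In particular, its number of jumps in a time interval of length $t$ is dominated by a Poisson variable of mean $t$, and
\begin{equation}\label{eq:drift}
\E_\sigma[X_t]=\int_0^t\big(p\,\P_\sigma(\ts_u(1)=0)-q\big)\,du .
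\end{equation}

\section{A window between two zeros}\label{sec:window}

Run the process from $\sigma\in LO_0$ using $\cC$. The \emph{window} consists of two endpoints $L\le R$ and two flags $\alpha,\beta\in\{0,1\}$. Its \emph{interior} is the open interval $(L,R)$. The endpoints will always be empty. The flag $\beta=1$ records that $R+1$ is also known to be empty, and $\alpha=1$ records the same for $L-1$.

Initially $L=R=0$ and $\alpha=\beta=0$. We wait for a $0$-ring at site $1$ or a $1$-ring at site $0$. If the former comes first, the window \emph{opens}: $R$ becomes $1$. Otherwise it \emph{collapses}. Once the window is open, its right end obeys the following rules.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cllp{7.3cm}}
 & Flag & Ring & Move\\ \hline
(a) & $\beta=0$ & $0$-ring at $R+1$ & $\beta$ becomes $1$.\\
(b) & $\beta=1$ & $1$-ring at $R+1$ & $\beta$ becomes $0$.\\
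(c) & $\beta=1$ & any ring at $R$ & $R$ advances to $R+1$ and $\beta$ becomes $0$.\\
(d) & $\beta=0$ & $1$-ring at $R$ & $R$ retreats to the nearest zero in the interior. If there is none, the window collapses.\\ \hline
\end{tabular}
\end{center}
The left end obeys the mirror rules, with $L$, $L-1$, $\alpha$ in place of $R$, $R+1$, $\beta$. In an open window the sites $L-1,L,R,R+1$ are distinct, so the rules never conflict. Moves occur at rate at most $4$. The construction stops at the time $\tau\in(0,\infty]$ of the collapse.

\begin{lemma}\label{lem:screen}
At every time $t<\tau$, the sites $L-\alpha$, $L$, $R$, $R+\beta$ are empty. Moreover $\tau$, the trajectory of the window, and the restrictions of $\sigma_t$ to $(-\infty,R_t]$ for $t<\tau$ are functions of $\cC$ alone: they are the same for all $\sigma\in LO_0$.
\end{lemma}

\begin{proof}
The claims hold at time $0$, and we argue by induction on the moves. A $1$-ring at any of the listed sites triggers a move, so these sites stay empty between moves. While $R$ is empty, the updates in $(-\infty,R)$ use no information from the right of $R$. They therefore preserve the agreement of all the processes on $(-\infty,R]$.

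Now consider a move of the right end. In the opening move and in (a), the site $R+1$ has the empty neighbor $R$, so it is set to $0$ for every $\sigma$. In (b) there is nothing to check. In (c), the new endpoint $R+1$ is empty, so $R$ takes the value of the coin for every $\sigma$. In (d), the outcome is read from the interior, where all the processes agree, and the new endpoint is empty by definition. For the left end, emptiness follows by symmetry, and agreement is preserved because the ring takes place in $(-\infty,R)$.
\end{proof}

Rule (d) is the only one that looks at the configuration. The next lemma shows that what it finds is a sample of equilibrium. The induction is modeled on the one for the distinguished zero in \cite{AD}. Let $G$ be a geometric variable, with $\P(G=j)=qp^{j-1}$ for $j\ge1$.

\begin{lemma}\label{lem:chain}
The window is a continuous-time Markov chain. From its initial state it opens at rate $q$ and collapses at rate $p$. Once it is open, each end makes the moves \textup{(a), (b), (c), (d)}, when its flag allows them, at rates $q$, $p$, $1$, $p$ respectively. In move \textup{(d)} the end retreats by an independent copy of $G$, except that the window collapses if $G\ge R-L$.
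\end{lemma}

\begin{proof}
The assertion on the initial state is clear. Let $t_k$ be the time of the $k$-th move, and let $H_k$ be the trajectory of $(L,R,\alpha,\beta)$ on $[0,t_k]$. We show by induction that
\begin{quote}
given $H_k$, if the window is open at time $t_k$ with interior $I$, then the restriction of $\sigma_{t_k}$ to $I$ has law $\mu_I$.
\end{quote}
For $k=1$ we have $I=\emptyset$. Assume the claim for $k$ and condition on $H_k$. By the strong Markov property, the rings after $t_k$ are independent of the past. The time $t_{k+1}$ and the rule applied at that time are determined by the rings \emph{outside} $I$, and the rules have the stated rates. Until then both endpoints are empty, so the configuration in $I$ evolves as FA-1f with empty boundary condition, driven by the rings \emph{inside} $I$. This dynamics preserves $\mu_I$. Hence, given also $t_{k+1}$ and the rule applied, the configuration in $I$ at time $t_{k+1}$ has law $\mu_I$.

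By symmetry we may assume that the move is at the right end. Moves (a) and (b) do not change $I$. Move (c) adds to $I$ the site $R$, which carries the coin of the ring. Since (c) is triggered whatever the coin, this coin is still an independent $\mathrm{Ber}(p)$ variable. In move (d), the end retreats by $j<R-L$ exactly when $R-j$ is empty and $(R-j,R)$ is occupied. This event has probability $qp^{j-1}$, and conditioning on it does not affect the law on the new interior $(L,R-j)$.

This completes the induction. We have also found that, given $H_k$, the time and the outcome of the next move have the law stated in the lemma.
\end{proof}

\section{Coupling of all initial configurations}\label{sec:coupling}

\subsection{Restarting the window}

Let $\cC^{(1)},\cC^{(2)},\dots$ be independent copies of $\cC$. By Lemma~\ref{lem:screen}, each $\cC^{(k)}$ determines a window and its collapse time $\tau_k$. Put $S_0=0$ and $S_k=\tau_1+\dots+\tau_k$. The $\tau_k$ are i.i.d.\ with values in $(0,\infty]$, so $S_k\to\infty$ almost surely. Let $K=\#\{k\ge1:S_k<\infty\}$ be the number of collapses.

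For $t\in[S_{k-1},S_k)$, let $N_t$ be the width $R-L$ of the $k$-th window at time $t-S_{k-1}$, and let $\alpha_t,\beta_t$ be its flags. Then $(N_t,\alpha_t,\beta_t)$ is a Markov chain with the rates of Lemma~\ref{lem:chain}, in which a collapse leads to the state $(0,0,0)$.

\begin{lemma}\label{lem:growth}
Let $q>2/3$. Then $K<\infty$ almost surely, and there are $d^*,c,C>0$ such that $\P(N_t\le d^*t)\le Ce^{-ct}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We count a raised flag as three quarters of a step. Set
\[
\ell=N+\tfrac34(\alpha+\beta)\quad\text{if }N\ge1,
\qquad
\ell=\tfrac34\quad\text{if }N=0.
\]
When $N=0$, opening increases $\ell$ by $\frac14$ and a collapse leaves it unchanged. When $N\ge1$, the moves (a), (b), (c) change $\ell$ by $+\frac34$, $-\frac34$, $+\frac14$. Move (d) decreases $\ell$ by at most $G$. This is also true if it causes a collapse, since then $\ell\le N+\frac34$ before the move, $\ell=\frac34$ after it, and $N\le G$.

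Let $V=e^{-a\ell}$ with $a>0$ small, and let $\mathcal A$ be the generator of the chain. If $N=0$, then $\mathcal AV=q(e^{-a/4}-1)V$. If $N\ge1$, then $\mathcal AV\le(\varphi_\alpha(a)+\varphi_\beta(a))V$, where
\begin{align*}
\varphi_0(a)&=q\,(e^{-3a/4}-1)+p\,(\E[e^{aG}]-1),\\
\varphi_1(a)&=p\,(e^{3a/4}-1)+(e^{-a/4}-1).
\end{align*}
Both functions are smooth near $0$ and vanish at $0$. Since $\E[G]=1/q$ and $q>2/3$,
\[
\varphi_0'(0)=\frac pq-\frac{3q}4<\frac12-\frac12=0,
\qquad
\varphi_1'(0)=\frac{3p-1}4<0 .
\]
We can therefore fix $a,b>0$ such that $\mathcal AV\le-bV$ in every state. As $V$ and the jump rates are bounded, $e^{bt-a\ell_t}$ is a nonnegative supermartingale, with initial value at most $1$. Using $\ell\le N+2$ and Markov's inequality, we get
\[
\P\Big(N_t\le\frac{b}{2a}\,t\Big)\le e^{2a+bt/2}\,\E[e^{-a\ell_t}]\le e^{2a}e^{-bt/2}.
\]
Finally, a nonnegative supermartingale is almost surely bounded, so $N_t\to\infty$ almost surely. Since $N_{S_k}=0$ whenever $S_k<\infty$, and $S_k\to\infty$, this forces $K<\infty$.
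\end{proof}

\subsection{The coupling}

\begin{proposition}\label{prop:coupling}
The FA-1f processes started from all the configurations of $LO_0$ can be built from $(\cC^{(k)})_{k\ge1}$ in such a way that any two of them, $(\sigma_t)$ and $(\sigma_t')$, with fronts $X_t$ and $X'_t$, satisfy for all $t\ge0$
\[
\ts_t=\ts_t'\ \text{ on }[0,N_t]
\qquad\text{and}\qquad
|X_t-X_t'|\le K .
\]
\end{proposition}

\begin{proof}
During $(S_{k-1},S_k]$, drive each process by $\cC^{(k)}$, translated in time by $S_{k-1}$ and in space by the position of \emph{its own} front at time $S_{k-1}$. Each $\tau_k$ is a stopping time for $\cC^{(k)}$, and the translations depend only on the past. By the strong Markov property, the rings used by a given process have the law of $\cC$, so it is an FA-1f process.

Let $t\in[S_{k-1},S_k)$, and view each process from the position of its front at time $S_{k-1}$. In these coordinates all the processes are in $LO_0$ at time $S_{k-1}$ and then use the same rings. By Lemma~\ref{lem:screen}, at time $t$ they agree on $(-\infty,R]$ and have a zero at $L$, where $L,R$ are the current endpoints of the $k$-th window. They therefore have a common front, at distance at least $R-L=N_t$ to the left of $R$. This proves the first assertion.

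It also shows that $X_t-X_t'$ is constant on $[S_{k-1},S_k)$. A collapse happens at a $1$-ring, at which each front either stays in place or makes one step to the right. So $X_t-X_t'$ changes by at most $1$ at each of the $K$ collapses.
\end{proof}

\section{Invariant measure: proof of Theorem~\ref{thm:inv}}\label{sec:inv}

We first check that $(\ts_t)$ is Feller. Fix $t$ and $r$, and drive by the same collection $\cC$ two configurations $\sigma,\sigma'\in LO_0$ which agree on $[0,2m]$. If some site of $[m,2m]$ has no ring in $[0,t]$, then $\sigma_t=\sigma'_t$ on $(-\infty,m]$. If also $X_t\le m-r$, then $\ts_t=\ts'_t$ on $[0,r]$. Both events have probability tending to one as $m\to\infty$, so $\sigma\mapsto\tilde\mu_t^\sigma$ is weakly continuous. A Feller process on a compact metric space has an invariant probability measure \cite[Proposition~I.1.8]{Liggett}. Let $\nu$ be one.

By Proposition~\ref{prop:coupling} and Lemma~\ref{lem:growth}, for all $\sigma,\sigma'\in LO_0$,
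\[
\|\tilde\mu_t^\sigma-\tilde\mu_t^{\sigma'}\|_{[0,d^*t]}\le\P(N_t\le d^*t)\le Ce^{-ct}.
\]
Since $\nu=\int\tilde\mu_t^{\sigma'}\,\nu(d\sigma')$, averaging over $\sigma'$ gives \eqref{eq:inv}. Thus $\ts_t$ converges in law to $\nu$ from any initial distribution, and $\nu$ is the only invariant probability measure. \qed

\section{Limit theorems: proof of Theorem~\ref{thm:limit}}\label{sec:limit}

We use two classical facts.
\begin{enumerate}
\item[(F1)] A Markov chain with a unique invariant probability measure, started from that measure, is a stationary ergodic sequence \cite[Section~5.2]{DMPS}.
\item[(F2)] If $(D_n)$ is a stationary ergodic sequence of square integrable martingale differences, then $n^{-1}\sum_{k\le n}D_k\to0$ almost surely (Birkhoff's theorem), and $n^{-1/2}\sum_{k\le n}D_k$ converges in law to $\mathcal N(0,\E[D_1^2])$ \cite{Billingsley,Ibragimov}.
\end{enumerate}

Clearly $v\le p-q<0$. It is enough to prove the two limits under $\P_\nu$. Indeed, apply Proposition~\ref{prop:coupling} to a given $\sigma$ and to a configuration $\sigma'$ sampled from $\nu$ independently of the rings. The two fronts stay within distance $K<\infty$ forever, so both limits pass from $X'_t$ to $X_t$.

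By \eqref{eq:drift} and the definition of $v$,
\[
\E_\sigma[X_t]-vt=p\int_0^t\big(\tilde\mu_u^\sigma[\ts(1)=0]-\nu[\ts(1)=0]\big)\,du .
\]
By \eqref{eq:inv}, this converges as $t\to\infty$, uniformly in $\sigma$, to a bounded function $h(\sigma)$. The Markov property gives $\E_\sigma[X_{t+1}]=\E_\sigma\big[X_1+\E_{\ts_1}[X_t]\big]$. Subtracting $v(t+1)$ and letting $t\to\infty$, we obtain
\[
h(\sigma)=\E_\sigma\big[X_1-v+h(\ts_1)\big].
\]
Hence the variables
\[
D_n=X_n-X_{n-1}-v+h(\ts_n)-h(\ts_{n-1}),\qquad n\ge1,
\]
are martingale differences. They are square integrable by the Poisson bound of Section~\ref{sec:graphical}, and
\begin{equation}\label{eq:mart}
\Big|X_n-vn-\sum_{k=1}^nD_k\Big|\le2\|h\|_\infty .
\end{equation}

The pairs $(\ts_n,D_n)_{n\ge1}$ form a Markov chain whose transition law depends only on the first coordinate, and this chain is stationary under $\P_\nu$. An invariant law of the chain is determined by its first marginal, which must be $\nu$ by \eqref{eq:inv}. So (F1) shows that $(D_n)$ is stationary and ergodic under $\P_\nu$. Now (F2) and \eqref{eq:mart} give both limits along the integers, with $s^2=\E_\nu[D_1^2]$. They extend to real times because $\sup_{t\in[n,n+1]}|X_t-X_n|=o(\sqrt n)$ almost surely, by the Poisson bound and the Borel-Cantelli lemma.

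It remains to see that $s>0$. The front jumps to the left at rate $q$ and to the right at rate at most $p$, so $\P_\nu(X_1\le-m)>0$ for every $m$. Since $D_1-X_1$ is bounded, $D_1$ is not almost surely zero. \qed

\begin{thebibliography}{BCM{$^{+}$}13}

\bibitem[AD02]{AD}
D.~Aldous and P.~Diaconis.
\newblock The asymmetric one-dimensional constrained Ising model: rigorous results.
\newblock {\em J. Stat. Phys.}, 107(5-6):945--975, 2002.

\bibitem[BCM{$^{+}$}13]{BCMRT}
O.~Blondel, N.~Cancrini, F.~Martinelli, C.~Roberto, and C.~Toninelli.
\newblock Fredrickson-Andersen one spin facilitated model out of equilibrium.
\newblock {\em Markov Process. Related Fields}, 19(3):383--406, 2013.

\bibitem[BDT19]{BDT}
O.~Blondel, A.~Deshayes, and C.~Toninelli.
\newblock Front evolution of the Fredrickson-Andersen one spin facilitated model.
\newblock {\em Electron. J. Probab.}, 24, 2019. arXiv:1803.08761.

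\bibitem[Bil61]{Billingsley}
P.~Billingsley.
\newblock The Lindeberg-L\'evy theorem for martingales.
\newblock {\em Proc. Amer. Math. Soc.}, 12:788--792, 1961.

\bibitem[Blo13]{Blondel}
O.~Blondel.
\newblock Front progression in the East model.
\newblock {\em Stochastic Process. Appl.}, 123(9):3430--3465, 2013.

\bibitem[DMPS18]{DMPS}
R.~Douc, E.~Moulines, P.~Priouret, and P.~Soulier.
\newblock {\em Markov Chains}.
\newblock Springer, 2018.

\bibitem[Ert22]{Ertul}
A.~Ertul.
\newblock Cutoff for the Fredrickson-Andersen one spin facilitated model.
\newblock {\em ALEA Lat. Am. J. Probab. Math. Stat.}, 19:511--536, 2022.

\bibitem[FA84]{FA}
G.~H. Fredrickson and H.~C. Andersen.
\newblock Kinetic Ising model of the glass transition.
\newblock {\em Phys. Rev. Lett.}, 53:1244--1247, 1984.

\bibitem[GL78]{GL}
M.~I. Gordin and B.~A. Lif\v{s}ic.
\newblock The central limit theorem for stationary Markov processes.
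\newblock {\em Dokl. Akad. Nauk SSSR}, 239(4):766--767, 1978.

\bibitem[GLM15]{GLM}
S.~Ganguly, E.~Lubetzky, and F.~Martinelli.
\newblock Cutoff for the East process.
\newblock {\em Comm. Math. Phys.}, 335(3):1287--1322, 2015.

\bibitem[Har74]{Harris}
T.~E. Harris.
\newblock Contact interactions on a lattice.
\newblock {\em Ann. Probab.}, 2:969--988, 1974.

\bibitem[HT25]{HT}
I.~Hartarsky and C.~Toninelli.
\newblock {\em Kinetically Constrained Models}.
\newblock SpringerBriefs in Mathematical Physics 53, Springer, 2025. arXiv:2412.13634.

\bibitem[Ibr63]{Ibragimov}
I.~A. Ibragimov.
\newblock A central limit theorem for a class of dependent random variables.
\newblock {\em Theory Probab. Appl.}, 8:83--89, 1963.

\bibitem[Kuc89]{Kuczek}
T.~Kuczek.
\newblock The central limit theorem for the right edge of supercritical oriented percolation.
\newblock {\em Ann. Probab.}, 17(4):1322--1332, 1989.

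\bibitem[Lig85]{Liggett}
T.~M. Liggett.
\newblock {\em Interacting Particle Systems}.
\newblock Springer, 1985.

\bibitem[MST25]{MST}
F.~Martinelli, A.~Shapira, and C.~Toninelli.
\newblock Long time behaviour of one facilitated kinetically constrained models: results and open problems.
\newblock arXiv:2510.20461, 2025.

\bibitem[MV19]{MV}
T.~Mountford and G.~Valle.
\newblock Exponential convergence for the Fredrickson-Andersen one-spin facilitated model.
\newblock {\em J. Theoret. Probab.}, 32(1):282--302, 2019.

\end{thebibliography}

\end{document}
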